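\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\sa}{\mathrm{a}}
\newcommand{\sk}{\mathrm{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{\bf Viability and Nonlinear Stability of Decoupled Cosmological Solutions in $f(\mathbb{R},\mathbb{T})$ Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study the flux-free anisotropic extensions of the Friedmann-Lemaitre-Robertson-Walker universe generated by minimal geometric deformation in $f(\mathbb{R},\mathbb{T})=\mathbb{R}+2\varpi\mathbb{T}$ theory. We first show that the density-like constraint, which led earlier studies to reject the vacuum era, admits no regular anisotropic solution of this kind. We then drop this constraint and prove that an extension remains viable through the vacuum era if and only if its deformation function is non-increasing. Every strictly viable extension is shown to be an exact solution for a sigma model with positive kinetic energy. Finally, we prove that all these solutions are future stable under nonlinear perturbations without symmetry, for seed fluids with positive vacuum energy and causal effective sound speed whose square tends to a value in $(0,\frac13]$. The result is global on closed spatial sections and holds on every bounded comoving region of open ones. The background anisotropy need not be small, and the proof also covers non-spherical geometries. We thus obtain single anisotropic spacetimes that are viable and stable through the radiation, matter and vacuum energy dominated eras.
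\end{abstract}
{\bf Keywords:} $f(\mathbb{R},\mathbb{T})$ theory; Cosmology; Gravitational decoupling; Nonlinear stability.\\
{\bf PACS:} 04.50.Kd; 98.80.-k; 04.20.Ex.

\section{Introduction}

Observations of distant supernovae \cite{1} show that the present expansion of the universe is accelerated. This discovery has stimulated the study of both dark energy and alternatives to general relativity ($\mathbb{GR}$), among which $f(\mathbb{R})$ gravity is the best known \cite{2}. Bertolami et al. \cite{3} allowed the curvature to couple directly with matter, and Harko et al. \cite{4} introduced $f(\mathbb{R},\mathbb{T})$ theory, whose action depends on the trace $\mathbb{T}$ of the energy-momentum tensor ($\mathbb{EMT}$). For models linear in $\mathbb{R}$, the modification can be absorbed into a conserved effective fluid \cite{5}.

Possible departures from cosmic isotropy \cite{6} motivate anisotropic models that share the expansion history of a Friedmann-Lemaitre-Robertson-Walker (FLRW) universe. Mimoso and Crawford, and later McManus and Coley \cite{7}, found that an anisotropic stress can balance anisotropic spatial curvature and keep the expansion shear-free. Carneiro and Mena Marug\'an \cite{8} produced this stress with a free scalar field in Bianchi type III spacetime. Thorsrud \cite{9} showed that this is the only homogeneous example with free $p$-form fields of positive energy, and it expands like an open universe. Thorsrud et al. \cite{10} proved its stability under homogeneous perturbations. Inhomogeneous spherical cosmologies with a phenomenological anisotropic fluid have recently been discussed by Cadoni et al. \cite{11}.

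Gravitational decoupling through minimal geometric deformation (MGD) \cite{12} gives a systematic route to anisotropic solutions. Linares Cede\~no and Contreras \cite{13} applied it to the FLRW metric and observed that a vanishing energy flux makes the deformation time-independent. Sharif and Majid \cite{14} considered the problem in Brans-Dicke gravity. Sharif and Naseer \cite{15} treated $f(\mathbb{R},\mathbb{T})$ theory with a density-like constraint. From plots of energy conditions, sound speeds and the adiabatic index, they concluded that the radiation and matter eras are viable and stable, whereas the vacuum era is neither. Their later study of a more general coupling \cite{16} retained only the radiation era as stable. None of these decoupled models specifies a dynamical law for the additional source, so that its response to perturbations is left undetermined.

Stability in the dynamical sense is well understood for several other systems with accelerated expansion. It was proved by Friedrich for vacuum and dust \cite{17} and by Ringstr\"om for a scalar field near a positive minimum of its potential \cite{18}. It is also known near FLRW solutions for fluids with pressure \cite{19,20} and for a massless scalar field \cite{21}. These theorems do not cover a background whose anisotropic curvature is supported by large field gradients.

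This article determines all viable flux-free MGD extensions of a seed that ends in a vacuum era, supplies a Lagrangian for every strictly viable one and proves its nonlinear stability. To our knowledge, these are the first decoupled cosmologies shown to be dynamically stable, and they include the era rejected in \cite{15,16}. The plan of the paper is as follows. Section \textbf{2} presents the field equations and the seed source. Section \textbf{3} decouples these equations and examines the density-like constraint. In section \textbf{4}, we construct the solutions, state the stability theorem and discuss the three eras. This theorem is proved in section \textbf{5}, and section \textbf{6} summarizes the results.

\section{$f(\mathbb{R},\mathbb{T})$ Formalism}

We work with the action and conventions of \cite{15},
\begin{equation}\label{1}
\mathcal{A}=\int\sqrt{-g}\bigg\{\frac{\mathbb{R}+2\varpi\mathbb{T}}{16\pi}+\pounds_{\mathcal{M}}+\delta\pounds_{\cY}\bigg\}d^4x .
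\end{equation}
Here $\mathbb{T}$ refers to the seed source, which is a perfect fluid with density $\mu$, pressure $P$, four-velocity $\mathcal{U}$ and $\pounds_{\mathcal{M}}=P$. The Lagrangian $\pounds_{\cY}$ describes the additional source $\cY_{\alpha\beta}$, and $\delta>0$ is the decoupling parameter. With $\chi=\varpi/8\pi$, the field equations read \cite{4,15}
\begin{align}\label{2}
&\mathbb{G}_{\alpha\beta}=8\pi\big\{(\mu_e+P_e)\mathcal{U}_\alpha\mathcal{U}_\beta+P_eg_{\alpha\beta}+\delta\cY_{\alpha\beta}\big\},\\\label{3}
&\mu_e=(1+3\chi)\mu-\chi P,\qquad P_e=(1+3\chi)P-\chi\mu .
\end{align}
We assume $\varpi>-2\pi$, i.e., $\chi>-\frac14$, which includes $\mathbb{GR}$. Since
\begin{equation}\label{4}
\mu_e+P_e=(1+2\chi)(\mu+P),\qquad \mu_e-P_e=(1+4\chi)(\mu-P),
\end{equation}
the quantities $\mu\pm P$ have the same signs as their effective counterparts. If the seed has a barotropic equation of state ($\mathbb{E}o\mathbb{S}$) with slope $\omega=dP/d\mu$, the effective squared sound speed is
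\begin{equation}\label{5}
c^2=\frac{dP_e}{d\mu_e}=\frac{(1+3\chi)\omega-\chi}{1+3\chi-\chi\omega}.
\end{equation}

We call the seed \emph{admissible} if
\begin{equation}\label{6}
\mu_e=\frac{\Lambda}{8\pi}+\rho(n),\qquad P_e=-\frac{\Lambda}{8\pi}+p(n),\qquad \Lambda>0,
\end{equation}
where either $\rho=p=0$ (pure vacuum), or $\rho$ and $p$ are smooth functions of an effective number density $n>0$ with the following properties.
\begin{itemize}
\item $n\,d\rho/dn=\rho+p>0$ and $0<c^2\leq1$, while $\rho,p\to0$ as $n\to0$.
\item There are constants $c_0^2\in(0,\frac13]$ and $\kappa>0$ such that
\begin{equation}\label{7}
\Big(n\frac{d}{dn}\Big)^j(c^2-c_0^2)=O(n^\kappa)\quad\text{as } n\to0,\qquad j=0,1,2,\dots
\end{equation}
\end{itemize}
Examples passing through all three eras are given in section \textbf{4}. The first property yields $0<p\leq\rho$ and $d\ln(\rho+p)/d\ln n=1+c^2$. Therefore, for bounded $n$,
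\begin{equation}\label{8}
\rho,\ p\ \text{ and all their derivatives with respect to }\ln n\text{ are } O(n).
\end{equation}

\section{Gravitational Decoupling}

The MGD multiplies the component $g^{rr}$ of the FLRW metric by $1+\delta\bar h(t,r)$. In terms of the deformation function $\cJ=(1-\sk r^2)\bar h$, the line element becomes
\begin{equation}\label{9}
ds^2=-dt^2+\sa^2(t)\bigg(\frac{dr^2}{\mathcal{F}}+r^2d\Omega^2\bigg),\qquad \mathcal{F}=1-\sk r^2+\delta\cJ ,
\end{equation}
with $\sk=0,\pm1$. The first set of equations, obtained for $\delta=0$, is
\begin{equation}\label{10}
8\pi\mu_e=\frac{3(\dot\sa^2+\sk)}{\sa^2},\qquad 8\pi P_e=-\frac{2\sa\ddot\sa+\dot\sa^2+\sk}{\sa^2}.
\end{equation}
For an admissible seed, it gives $n=n_0\sa^{-3}$. We fix an arbitrary initial time $t_0$ and consider seeds with $\dot\sa>0$ for $t\geq t_0$ and $\sa\to\infty$. This is automatic for an initially expanding seed with $\sk\leq0$. The Hubble rate $\mathrm{H}=\dot\sa/\sa$ then tends to $\sqrt{\Lambda/3}$ and lies between two positive constants.

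The energy flux in the second set is $8\pi\cY^0_1=\dot\cJ/(r\mathcal{F})$. As in \cite{13,15}, we require it to vanish. Hence $\cJ=\cJ(r)$, and the remaining equations are \cite{13}
\begin{equation}\label{11}
8\pi\cY^0_0=\frac{(r\cJ)'}{\sa^2r^2},\qquad 8\pi\cY^1_1=\frac{\cJ}{\sa^2r^2},\qquad 8\pi\cY^2_2=\frac{\cJ'}{2\sa^2r}.
\end{equation}
The center is regular when $\cJ$ is smooth and even with $\cJ(0)=0$. The extended matter variables are $\hat\mu=\mu-\delta\cY^0_0$, $\hat P_r=P+\delta\cY^1_1$ and $\hat P_\bot=P+\delta\cY^2_2$, and the anisotropy is $\hat\Delta=\hat P_\bot-\hat P_r$.

We now examine the density-like constraint $\mu=\cY^0_0$. It reads $8\pi\sa^2\mu=(r\cJ)'/r^2$, where the left side depends only on $t$ and the right side only on $r$. Both are therefore equal to a constant $3C_0$, so that
\begin{equation}\label{12}
\sa^2\mu=\text{constant},\qquad \cJ=C_0r^2+\frac{C_1}{r}.
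\end{equation}
Regularity forces $C_1=0$, and then $\hat\Delta=0$. Thus \emph{no regular flux-free anisotropic solution obeys the density-like constraint in any era}. Even for $C_1\neq0$, a linear $\mathbb{E}o\mathbb{S}$ together with Eqs.\eqref{10} and \eqref{12} requires $\ddot\sa=0$. The deformation reported in \cite{15} contains $\dot\sa^2$ and is evaluated for $\sa\propto t^{1.1}$, so it does not satisfy the condition $\cY^0_1=0$ under which it was derived. We consequently discard this constraint.

It is useful to write the second set geometrically. Let $\gamma$ be any time-independent Riemannian metric on a three-manifold $\Sigma$, and define
\begin{equation}\label{13}
g=-dt^2+\sa^2(t)\gamma,\qquad \mathcal{S}=\mathrm{Ric}(\gamma)-2\sk\gamma .
\end{equation}
The Einstein tensor has $\mathbb{G}_{0i}=0$ and
$$\mathbb{G}_{00}=3\mathrm{H}^2+\frac{\mathbb{R}(\gamma)}{2\sa^2},\qquad \mathbb{G}_{ij}=\mathbb{G}_{ij}(\gamma)-(2\sa\ddot\sa+\dot\sa^2)\gamma_{ij}.$$
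After subtracting Eq.\eqref{10}, we find that Eq.\eqref{2} holds exactly when
\begin{equation}\label{14}
8\pi\delta\cY_{00}=\frac{\tr_\gamma\mathcal{S}}{2\sa^2},\qquad \cY_{0i}=0,\qquad 8\pi\delta\cY_{ij}=\mathcal{S}_{ij}-\frac12(\tr_\gamma\mathcal{S})\gamma_{ij}.
\end{equation}
Let $s_1,s_2,s_3$ be the eigenvalues of $\mathcal{S}$ relative to $\gamma$. For the metric \eqref{9}, they are
\begin{equation}\label{15}
s_1=-\delta\frac{\cJ'}{r},\qquad s_2=s_3=-\delta\bigg(\frac{\cJ}{r^2}+\frac{\cJ'}{2r}\bigg),
\end{equation}
and Eq.\eqref{14} reduces to \eqref{11}.

\section{Anisotropic Cosmological Solutions}

We call a solution \emph{viable} if it obeys the null, weak and dominant energy conditions ($\mathbb{EC}s$) everywhere for $t\geq t_0$. The strong $\mathbb{EC}$ is treated separately, because it fails for vacuum energy itself.

\begin{theorem}
For an admissible seed, the extension \eqref{13} is viable if and only if $\mathcal{S}\geq0$. In this case, the strong $\mathbb{EC}$ holds exactly when $\mu+3P\geq0$. For a regular spherical deformation, $\mathcal{S}\geq0$ is equivalent to $\cJ'\leq0$, and $\mathcal{S}>0$ is equivalent to $\cJ'/r<0$, including its limit at the center.
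\end{theorem}
\begin{proof}
Let $\hat P_i$ denote the principal pressures. Equation \eqref{14} gives $\hat\mu+\sum_i\hat P_i=\mu+3P$ and
\begin{equation}\label{16}
\hat\mu+\hat P_i=\mu+P+\frac{s_i}{8\pi\sa^2},\qquad \hat\mu-\hat P_i=\mu-P+\frac{1}{8\pi\sa^2}\sum_{j\neq i}s_j .
\end{equation}
We have $\mu\pm P\geq0$ by Eqs.\eqref{4} and \eqref{6}, so $\mathcal{S}\geq0$ implies viability. Conversely, $\sa^2(\mu+P)\to0$ by \eqref{8}, so any negative $s_i$ eventually violates the null $\mathbb{EC}$. The last statement follows from Eq.\eqref{15} and $\cJ(r)=\int_0^r\cJ'dr$.
\end{proof}

The same proof applies to the total source in Eq.\eqref{2}, with $(\mu_e,P_e)$ in place of $(\mu,P)$. We call the extension \emph{strictly viable} if $\mathcal{S}>0$.

Any regular $\cJ$ on $[0,\infty)$ with $\cJ'/r<0$ produces a complete spatial geometry. If $\mathcal{F}$ has no zero, then $\Sigma$ is diffeomorphic to Euclidean space and is complete, since $\mathcal{F}\leq1+r^2$. The same is true if the first zero of $\mathcal{F}$ is multiple, as it then lies at infinite distance. If this zero is simple, the radius $r(y)$, as a function of the radial distance $y$, solves $d^2r/dy^2=\mathcal{F}'/2$ and is even about its turning point. The metric then continues by reflection to a smooth three-sphere. We refer to these as the open and closed cases, respectively.

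We next give the additional source a dynamical law. For a map $\Phi$ from spacetime to a Riemannian manifold with metric $\mathfrak{m}$, the sigma model is defined by
\begin{equation}\label{17}
\pounds_{\cY}=-\frac12g^{\alpha\beta}\mathfrak{m}_{AB}(\Phi)\partial_\alpha\Phi^A\partial_\beta\Phi^B,\qquad \cY=\Phi^*\mathfrak{m}-\frac12(\tr_g\Phi^*\mathfrak{m})g .
\end{equation}
Its field equation is the wave map equation
\begin{equation}\label{18}
\Box\Phi^A+\Gamma^A_{BC}(\mathfrak{m})g^{\alpha\beta}\partial_\alpha\Phi^B\partial_\beta\Phi^C=0 .
\end{equation}
This equation conserves $\cY$, so the effective fluid obeys the Euler equations by the Bianchi identity. The model has positive kinetic energy, satisfies the dominant $\mathbb{EC}$ in every state and propagates on the light cone.

\begin{theorem}
Let $\mathcal{S}>0$ and take the target to be $\Sigma$ with the metric $\mathfrak{m}=\mathcal{S}/(8\pi\delta)$. For any solution of Eq.\eqref{10}, the metric \eqref{13} and the map $\Phi(t,x)=x$ solve Eqs.\eqref{2} and \eqref{18}.
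\end{theorem}
\begin{proof}
We have $\Phi^*\mathfrak{m}=\mathcal{S}/(8\pi\delta)$, so Eq.\eqref{17} reproduces \eqref{14}. Let $D$ be the connection of $\gamma$. The left side of Eq.\eqref{18} equals
$$\frac{\gamma^{ij}}{\sa^2}\big\{\Gamma^l_{ij}(\mathcal{S})-\Gamma^l_{ij}(\gamma)\big\}=\frac{(\mathcal{S}^{-1})^{lm}}{\sa^2}\Big(D^i\mathcal{S}_{im}-\frac12D_m\tr_\gamma\mathcal{S}\Big),$$
which vanishes by the contracted Bianchi identity for $\gamma$.
\end{proof}

The last step is the observation of DeTurck and Koiso \cite{22} that the identity map from $\gamma$ to a positive Ricci tensor is harmonic. In the terminology of \cite{23}, it makes $\gamma$ harmonic-Einstein. For a round $\gamma$, one recovers the isotropic texture cosmologies \cite{24}.

Spherical symmetry was not used in Theorem \textbf{2}. For $\sk=0$, any metric with positive Ricci curvature is allowed, such as a mildly squashed Berger sphere. This gives a homogeneous anisotropic universe with positive energy and a flat expansion history, which the free fields of \cite{9} cannot provide. For $\sk=-1$, any metric on any closed three-manifold is allowed after a sufficiently large rescaling.

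An explicit spherical solution follows from $\cJ=-r^2/(r^2+\ell^2)$, where $\ell>0$ is a constant:
\begin{align}\label{19}
\hat\mu&=\mu+\frac{\delta(r^2+3\ell^2)}{8\pi\sa^2(r^2+\ell^2)^2}, &
\hat P_r&=P-\frac{\delta}{8\pi\sa^2(r^2+\ell^2)},\\\label{20}
\hat P_\bot&=P-\frac{\delta\ell^2}{8\pi\sa^2(r^2+\ell^2)^2}, &
\hat\Delta&=\frac{\delta r^2}{8\pi\sa^2(r^2+\ell^2)^2}.
\end{align}
It is regular and strictly viable for all $\delta>0$. For $\sk=0$ and $\delta<1$, it is open, and $\hat\Delta/\hat\mu\to x^2/(x^2+3)$ as $\ell\to0$ at fixed $t$ and $x=r/\ell$. This ratio can thus be arbitrarily close to $1$. No viable extension can reach this value, because $\hat\Delta=(s_2-s_1)/(8\pi\sa^2)<\hat\mu$.

We now turn to stability, keeping the target and the $\mathbb{E}o\mathbb{S}$ fixed and perturbing all fields. We introduce the conformal time
$$\tau=-\int_t^\infty\frac{dt}{\sa}\in[\tau_0,0),\qquad \cH=\frac{1}{\sa}\frac{d\sa}{d\tau}=\sa\mathrm{H}.$$
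If $\Sigma$ is closed, we set $\mathcal{D}_\tau=\Sigma$. In the open case, we choose any $L>0$ and set $\mathcal{D}_\tau=\{y\leq L+2|\tau|\}$. The norm of the Sobolev space $H^s(\mathcal{D}_\tau,\gamma)$ is denoted by $\|\cdot\|_s$. We regard $\Phi$ as vector-valued, using global coordinates on an open target or a smooth Euclidean embedding of a closed one.

\begin{theorem}
Let the seed be admissible and $\mathcal{S}>0$. Suppose that $\Sigma$ is any closed orientable three-manifold, or that $\gamma$ is an open spherical geometry as above. Then there exist $\varepsilon_0,C>0$ with the following property. Consider smooth initial data at $t_0$ that satisfy the constraint equations and lie within $\varepsilon\leq\varepsilon_0$ of the solution of Theorem \textbf{2}. The distance is measured in $H^4(\mathcal{D}_{\tau_0})$ for the metric and $\Phi$, and in $H^3(\mathcal{D}_{\tau_0})$ for the second fundamental form, the normal derivative of $\Phi$ and the fluid variables. These data have a smooth development $g=-dt^2+g_t$ on $[t_0,\infty)\times\mathcal{D}_0$ such that
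\begin{enumerate}
\item[(i)] $\|\sa^{-2}g_t-\gamma\|_3+\|\Phi-\mathrm{id}\|_3+\|\sa^3n/n_0-1\|_3+\|u\|_3\leq C\varepsilon$ for all $t\geq t_0$, where $u$ is the spatial part of $\mathcal{U}$ in an orthonormal frame;
\item[(ii)] the expansion tensor $\frac12g_t^{-1}\partial_tg_t$ differs from $\mathrm{H}$ times the identity by at most $C\varepsilon\sa^{-2}$ in $H^2(\mathcal{D}_0)$;
\item[(iii)] $\sa^{-2}g_t$ and the orthonormal components of $\sa^2\cY$ converge uniformly as $t\to\infty$, with limits within $C\varepsilon$ of their background values;
\item[(iv)] for closed $\Sigma$, the spacetime is future causally geodesically complete.
\end{enumerate}
The fluid variables are omitted for a pure vacuum seed.
\end{theorem}

The constants depend on the background, $t_0$ and $L$, but no smallness is required of $\delta$ or of the background anisotropy. When the fluid is present, perturbed data are easy to construct. One may change the metric, the second fundamental form and the data of $\Phi$ by any sufficiently small smooth amounts and solve the four constraints algebraically for $(n,u)$. This is possible because the map from $(n,u)$ to the energy and momentum densities has an invertible differential at $u=0$.

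To discuss the different eras, we take the seed $\mathbb{E}o\mathbb{S}$ in the parametric form
\begin{equation}\label{21}
\mu=\mu_v+\mu_mz^3+\mu_rz^4,\qquad P=-\mu_v+\omega_m\mu_mz^3+\frac13\mu_rz^4,\qquad z>0,
\end{equation}
with positive constants $\mu_v,\mu_m,\mu_r$ and $0\leq\omega_m\leq\frac13$. The slope $\omega$ is a weighted mean of $\omega_m$ and $\frac13$. The function \eqref{5} increases with $\omega$ and equals $1/(3+8\chi)<1$ at $\omega=\frac13$. Its value $c_0^2$ at $\omega_m$ lies in $(0,\frac13]$ precisely when
\begin{equation}\label{22}
\frac{\varpi}{8\pi+3\varpi}<\omega_m\leq\frac{4\pi+3\varpi}{12\pi+5\varpi}.
\end{equation}
Moreover, $d\ln n=d\mu_e/(\mu_e+P_e)=\beta(z)\,dz/z$, where $\beta$ is a positive rational function on $[0,\infty]$. Since $c^2$ is smooth at $z=0$, Eq.\eqref{7} holds with $\kappa=1/\beta(0)$. The seed is therefore admissible, with $\Lambda=(8\pi+4\varpi)\mu_v$, whenever \eqref{22} holds. Such values of $\omega_m$ exist for every $\varpi\geq-4\pi/3$. For small $\omega_m$ and $\mu_m^4\gg\mu_r^3\mu_v$, the seed passes successively through the following three eras.

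\subsection{Radiation-Dominated Era}

For large $z$, we have $P\simeq\mu/3$ and $c^2\simeq\pi/(3\pi+\varpi)$. For $\sk=0$, Eq.\eqref{10} gives $\sa\propto t^\eta$ to leading order, with $\eta=(3+8\chi)/(6+12\chi)$. The solution \eqref{19}-\eqref{20} satisfies all $\mathbb{EC}s$, including the strong one. As $t_0$ is arbitrary, Theorem \textbf{3} applies to perturbations introduced in this era and controls them through all later ones.

\subsection{Matter-Dominated Era}

When $\mu_mz^3$ dominates, all $\mathbb{EC}s$ again hold. For dust ($\omega_m=0$), Eq.\eqref{5} gives $c^2=-\varpi/(8\pi+3\varpi)$, and Theorem \textbf{3} applies for $-4\pi/3\leq\varpi<0$. On the other hand, dust has imaginary characteristic speeds $\pm c$ for $\varpi>0$, so its evolution equations are not hyperbolic (see also \cite{25} for matter perturbations in this theory). This includes the value $\varpi=0.3$ adopted in \cite{15}. A small thermal pressure removes the difficulty, since \eqref{22} holds at that coupling for $0.012\leq\omega_m\leq\frac13$.

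\subsection{Vacuum Energy Dominated Era}

This era is reached as $z\to0$, and it is described exactly by the pure vacuum seed $P=-\mu$. With $\mathrm{H}_0^2=\Lambda/3$, the scale factor is $e^{\mathrm{H}_0t}$, $\mathrm{H}_0^{-1}\cosh\mathrm{H}_0t$ or $\mathrm{H}_0^{-1}\sinh\mathrm{H}_0t$ for $\sk=0,1,-1$, respectively. Equation \eqref{16} gives $\hat\mu\pm\hat P_i>0$, and Theorem \textbf{3} provides stability for every $\varpi>-2\pi$. By part (iii), the anisotropy of the rescaled stress survives under small perturbations.

In this era, the ratios $d\hat P_i/d\hat\mu$ taken along the background flow add up to $-1$. They can therefore never all lie in $(0,1)$, as the sound speed test of \cite{15} demands. These ratios compare background profiles and are not propagation speeds. Theorem \textbf{3} shows that this test is not necessary for stability.

\section{Stability Analysis}

We prove Theorem \textbf{3} by writing the field equations as a symmetric hyperbolic system on the finite interval $[\tau_0,0)$. The coefficient $\cH$ diverges at $\tau=0$, and the main task is to show that it enters with a favorable sign. This strategy follows Oliynyk \cite{20}, while the Maxwell-like frame equations and the geodesic gauge are related to those of \cite{26,27}.

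Two standard results will be used. The first is local existence and geometric uniqueness: smooth data satisfying the constraints have a smooth development, unique up to diffeomorphism in their domain of dependence \cite{28}. It applies here because, in wave coordinates, the equations for $g$, $\Phi$ and a fluid with $\rho+p>0$ and $0<c^2\leq1$ form a symmetric hyperbolic system. The second consists of the Sobolev embedding $H^2\subset C^0$ and the Moser product, composition and commutator inequalities \cite{29}. Their constants are uniform on the domains $\mathcal{D}_\tau$.

\subsection{Evolution Equations}

We write a perturbed solution in Gaussian coordinates based on the initial slice and rescale it by the background scale factor,
$$g=-dt^2+g_t=\sa^2\tilde g,\qquad \tilde g=-d\tau^2+\tilde g_\tau .$$
Fix a global $\gamma$-orthonormal frame $X_I$, which exists on every orientable three-manifold. Let $e_0=\partial_\tau$. We orthonormalize $X_I$ with respect to $\tilde g_{\tau_0}$ and transport the result parallel along $e_0$ with respect to $\tilde g$. This gives a frame $e_i=E_i^IX_I$, and all components below refer to $(e_0,e_i)$. We define
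$$K_{ij}=\tilde g(\tilde\nabla_ie_0,e_j),\qquad \tilde g(\tilde\nabla_ie_l,e_m)=\epsilon_{lmj}N_{ij},\qquad \Theta=K_{ii}.$$
The remaining connection coefficients vanish, and
\begin{equation}\label{23}
\partial_\tau E_i^I=-K_{ij}E_j^I .
\end{equation}

Let $\tilde R_{\alpha\beta\lambda\sigma}=\tilde g(\tilde R(e_\alpha,e_\beta)e_\lambda,e_\sigma)$ and $(\curl K)_{ij}=\epsilon_{ilm}e_lK_{mj}$. The symbol $\simeq$ denotes equality up to quadratic forms in $(K,N)$ with constant coefficients. With $Z_{ij}=\frac12\epsilon_{jlm}\tilde R_{0ilm}$, the structure equations and the pair symmetry of the curvature give
\begin{align*}
\tilde R_{0i0j}&\simeq\partial_\tau K_{ij}, & \tfrac14\epsilon_{ilm}\epsilon_{jbd}\tilde R_{lmbd}&\simeq(\curl N)_{ij},\\
Z_{ij}&\simeq\partial_\tau N_{ij}, & Z_{ji}&\simeq(\curl K)_{ij}.
\end{align*}
The algebraic identities
$$\tilde R_{0i0j}+\tfrac14\epsilon_{ilm}\epsilon_{jbd}\tilde R_{lmbd}=\tilde{\mathbb{R}}_{ij}-\tilde{\mathbb{G}}_{00}\delta_{ij},\qquad Z_{ij}-Z_{ji}=-\epsilon_{ijl}\tilde{\mathbb{R}}_{0l}$$
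eliminate the Weyl tensor from these relations. We also have the Raychaudhuri equation $\partial_\tau\Theta+K_{ij}K_{ij}=-\tilde{\mathbb{R}}_{00}$. The curvatures of $g$ and $\tilde g$ are related by $\mathbb{R}_{0l}=\tilde{\mathbb{R}}_{0l}$ and
\begin{align*}
\mathbb{R}_{00}&=\tilde{\mathbb{R}}_{00}-3\partial_\tau\cH-\cH\Theta,\qquad \mathbb{G}_{00}=\tilde{\mathbb{G}}_{00}+3\cH^2+2\cH\Theta,\\
\mathbb{R}_{ij}&=\tilde{\mathbb{R}}_{ij}+2\cH K_{ij}+(\partial_\tau\cH+\cH\Theta+2\cH^2)\delta_{ij}.
\end{align*}
Combining these results, we obtain
\begin{align}\label{24}
\partial_\tau K_{ij}+(\curl N)_{ij}&\simeq\cH(\Theta\delta_{ij}-2K_{ij})+\mathbb{R}_{ij}-\mathbb{G}_{00}\delta_{ij}+(\cH^2-\partial_\tau\cH)\delta_{ij},\\\label{25}
\partial_\tau N_{ij}-(\curl K)_{ij}&\simeq-\epsilon_{ijl}\mathbb{R}_{0l},\\\label{26}
\partial_\tau\Theta&=-\cH\Theta-K_{ij}K_{ij}-(\mathbb{R}_{00}+3\partial_\tau\cH).
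\end{align}
For each $j$, the left sides of Eqs.\eqref{24} and \eqref{25} are those of Maxwell's equations. The term $\cH\Theta\delta_{ij}$ has an unfavorable sign. We compensate it by keeping $\Theta$ as a separate unknown governed by Eq.\eqref{26}.

The matter variables are defined by
$$\Pi=e_0\Phi,\qquad \Psi_i=e_i\Phi,\qquad \zeta=\ln(\sa^3n/n_0),\qquad \sa\,\mathcal{U}=u^0e_0+u^ie_i,$$
with $u^0=\sqrt{1+|u|^2}$. Equation \eqref{2} is equivalent to
$$\mathbb{R}_{\alpha\beta}=\Lambda g_{\alpha\beta}+8\pi\big\{(\rho+p)\mathcal{U}_\alpha\mathcal{U}_\beta+\tfrac12(\rho-p)g_{\alpha\beta}+\delta\,\mathfrak{m}(e_\alpha\Phi,e_\beta\Phi)\big\}.$$
Denoting background fluid quantities by a bar, we also have from Eq.\eqref{10}
$$3\partial_\tau\cH=\Lambda\sa^2-4\pi\sa^2(\bar\rho+3\bar p),\qquad \cH^2-\partial_\tau\cH=4\pi\sa^2(\bar\rho+\bar p)-\sk .$$
The divergent terms $\Lambda\sa^2$ thus cancel in both $\mathbb{R}_{ij}-\mathbb{G}_{00}\delta_{ij}$ and $\mathbb{R}_{00}+3\partial_\tau\cH$. By \eqref{8}, the fluid contributions and all their $(\zeta,u)$-derivatives are $O(\sa^{-1})$. The sigma model contributes quadratic forms in $(\Pi,\Psi)$ whose coefficients are smooth in $\Phi$. Hence the curvature terms on the right of Eqs.\eqref{24}-\eqref{26}, combined with the background terms as displayed, are \emph{regular}. By this we mean that they are smooth in the unknowns, with all derivatives bounded uniformly in $\tau$ when the unknowns range over a compact set.

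Since $\sa^2\Box=\tilde\Box-2\cH\partial_\tau$, Eq.\eqref{18} becomes
\begin{equation}\label{27}
\partial_\tau\Phi=\Pi,\qquad \partial_\tau\Psi_i-e_i\Pi=-K_{ij}\Psi_j,\qquad \partial_\tau\Pi-e_i\Psi_i=-2\cH\Pi+F_\Pi .
\end{equation}
Here $F_\Pi$ is regular, being quadratic in $(\Theta,N,\Pi,\Psi)$ with coefficients smooth in $\Phi$. For an embedded target, these coefficients involve the Hessians of the embedding functions, and we extend all coefficients smoothly off the target.

In terms of $\tilde u=\sa\,\mathcal{U}$, the Euler equations are $\tilde\nabla_\alpha(e^\zeta\tilde u^\alpha)=0$ and
$$\tilde u^\beta\tilde\nabla_\beta\tilde u^\alpha+(\tilde g^{\alpha\beta}+\tilde u^\alpha\tilde u^\beta)\big\{c^2e_\beta\zeta+(1-3c^2)e_\beta\ln\sa\big\}=0 .$$
We multiply the first by $c^2e^{-\zeta}$ and the spatial part of the second by $M_{ij}=\delta_{ij}-u^iu^j/(u^0)^2$. This produces the symmetric system
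\begin{align}\label{28}
&c^2\Big(u^0\partial_\tau\zeta+\frac{u^i}{u^0}\partial_\tau u^i+u^ie_i\zeta+e_iu^i\Big)=F_\zeta,\\\label{29}
&M_{ij}\big(u^0\partial_\tau u^j+u^le_lu^j\big)+c^2\Big(\frac{u^i}{u^0}\partial_\tau\zeta+e_i\zeta\Big)=-(1-3c^2)\cH\frac{u^i}{u^0}+F_u^i,
\end{align}
where $F_\zeta$ and $F_u$ are regular terms arising from the connection.

\subsection{Energy Estimate}

Let $V=(E,K,N,\Theta,\Phi,\Pi,\Psi,\zeta,u)$. The principal part of Eqs.\eqref{23}-\eqref{29} is $B^0\partial_\tau+B^ie_i$ with symmetric matrices. The matrix $B^0$ is the identity except for its fluid block
\begin{equation}\label{30}
\begin{pmatrix}c^2u^0&c^2u^T/u^0\\ c^2u/u^0&u^0M\end{pmatrix}.
\end{equation}
The background $\bar V(x)$ is \emph{independent of $\tau$} and has $K=\Theta=\Pi=\zeta=u=0$. Although $\bar N$ and $\bar\Psi$ may be large, they do not occur in the terms multiplied by $\cH$. The difference $W=V-\bar V$ therefore obeys
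\begin{equation}\label{31}
\partial_\tau W+A^IX_IW=\cH\,\mathcal{P}(W)+\mathcal{G}(\tau,x,W),\qquad A^I=(B^0)^{-1}B^iE_i^I .
\end{equation}
We define $\mathcal{P}$ by solving for the $\cH$-terms with $c$ replaced by $c_0$. With $\nu=1-3c_0^2\geq0$ and $v=|u|/u^0$, its nonzero components are
\begin{align}\nonumber
&\mathcal{P}_K=\Theta\delta_{ij}-2K_{ij},\qquad \mathcal{P}_\Theta=-\Theta,\qquad \mathcal{P}_\Pi=-2\Pi,\\\label{32}
&\mathcal{P}_\zeta=\frac{\nu v^2}{1-c_0^2v^2},\qquad \mathcal{P}_u=-\frac{\nu u}{1-c_0^2v^2}.
\end{align}
The remainder satisfies $\mathcal{G}(\tau,x,0)=0$, because $\bar V$ is a solution. By Eq.\eqref{7}, $\mathcal{G}$ and each of its $(x,W)$-derivatives are bounded, for small $W$, by a multiple of
\begin{equation}\label{33}
\Xi=1+\cH\sa^{-3\kappa},\qquad \int_{\tau_0}^0\Xi\,d\tau=|\tau_0|+\frac{\sa(t_0)^{-3\kappa}}{3\kappa}<\infty .
\end{equation}
For a pure vacuum seed, we drop the fluid block and take $\Xi=1$.

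Suppose now that $\|W\|_3\leq\varepsilon_1$, where $\varepsilon_1$ is a small constant. Then $W$ is small in $C^1$ and $B^0$ is uniformly positive. Writing $X^\alpha$ for products of $|\alpha|$ of the fields $X_I$, we introduce
$$\mathcal{E}_s=\sum_{|\alpha|\leq s}\int_{\mathcal{D}_\tau}X^\alpha W\cdot B^0X^\alpha W,$$
which is uniformly equivalent to $\|W\|_s^2$. We differentiate $\mathcal{E}_3$, use Eq.\eqref{31} and integrate by parts. The resulting terms are of four kinds.

\emph{Boundary terms.} In the open case, the boundary integrand is $-X^\alpha W\cdot(2B^0+B^ie_iy)X^\alpha W$. On the background, the characteristic speeds are $0,\pm c,\pm1$, so the matrix in parentheses is at least $B^0$. It remains positive for small $\varepsilon_1$, and this term can be dropped.

\emph{Integrable terms.} By the Moser inequalities, the commutators, the spatial derivatives of $B^0A^I$ and the terms $X^\alpha\mathcal{G}$ contribute at most $C\Xi\mathcal{E}_3$. The dependence of $B^0$ on $\tau$ and $\zeta$ enters only through $c^2$. Equations \eqref{7} and \eqref{31} thus give
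$$\frac{dB^0}{d\tau}=\cH\,(\mathcal{P}_u\cdot\partial_u)B^0+O(\Xi),$$
and the last term also contributes at most $C\Xi\mathcal{E}_3$.

\emph{Singular gravitational and scalar terms.} Since $K_{ii}=\Theta$, these have the integrand
\begin{align*}
&2\cH\big\{-2|X^\alpha K|^2+X^\alpha\Theta\,X^\alpha K_{ii}-|X^\alpha\Theta|^2-2|X^\alpha\Pi|^2\big\}\\
&\qquad=-4\cH\big\{|X^\alpha K|^2+|X^\alpha\Pi|^2\big\}\leq0 .
\end{align*}

\emph{Singular fluid terms.} Let $w=(\zeta,u)$. The remaining contribution is
\begin{equation}\label{34}
\cH\sum_{|\alpha|\leq3}\int_{\mathcal{D}_\tau}\Big\{2X^\alpha w\cdot B^0X^\alpha(\mathcal{P}_\zeta,\mathcal{P}_u)+X^\alpha w\cdot\big[(\mathcal{P}_u\cdot\partial_u)B^0\big]X^\alpha w\Big\}.
\end{equation}
We have $(\mathcal{P}_\zeta,\mathcal{P}_u)=\nu\{(0,-u)+Q(u)\}$ with $\|Q(u)\|_3\leq C\|u\|_3^2$. Also, Eq.\eqref{30} gives $B^0(0,X^\alpha u)=(0,X^\alpha u)+O(|u||X^\alpha u|)$. The first part of \eqref{34} is therefore at most $\nu\cH(-2+C\varepsilon_1)\|u\|_3^2$. In the second part, the $\zeta\zeta$ entry of the matrix is $O(\nu|u|^2)$, because $u^0$ is even in $u$, and the other entries are $O(\nu|u|)$. Every term then contains two factors of $u$ or its derivatives, and their sum is at most $C\nu\cH\varepsilon_1\|u\|_3^2$. Hence \eqref{34} is non-positive for small $\varepsilon_1$.

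We conclude that $d\mathcal{E}_3/d\tau\leq C\Xi\mathcal{E}_3$. Gronwall's inequality and Eq.\eqref{33} yield
\begin{equation}\label{35}
\|W(\tau)\|_3\leq C\|W(\tau_0)\|_3\leq C\varepsilon,
\end{equation}
where $C$ does not depend on the time of existence.

\subsection{Global Existence and Late-Time Behavior}

Choose $\varepsilon_0$ so that the bound \eqref{35} is at most $\varepsilon_1/2$. Let $\tau_*\leq0$ be the supremum of the times up to which a smooth solution exists on the domains $\mathcal{D}_\tau$, in the above gauge, with $\|W\|_3\leq\varepsilon_1$. Local existence gives $\tau_*>\tau_0$.

Suppose that $\tau_*<0$. Then $\cH$ is bounded on $[\tau_0,\tau_*]$ and $W$ is bounded in $C^1$. The same energy calculation, now with no need for the sign of the $\cH$-terms, gives $d\mathcal{E}_s/d\tau\leq C_s\mathcal{E}_s$ for every $s\geq3$. All spatial derivatives are thus bounded, and so are all time derivatives by Eq.\eqref{31}. The solution consequently extends smoothly to $\tau_*$. It induces there a positive definite metric, a positive $n$ and data that satisfy the constraints.

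By local existence and uniqueness, the solution continues beyond $\tau_*$, and the normal geodesics continue the Gaussian coordinates. In the open case, we first extend these data smoothly outside $\mathcal{D}_{\tau_*}$ and solve the gauge-reduced equations. The lateral boundary is spacelike, so the continued region lies in the domain of dependence of $\mathcal{D}_{\tau_*}$, where the constraints propagate. Since $\|W(\tau_*)\|_3\leq\varepsilon_1/2$, this contradicts the definition of $\tau_*$. Hence $\tau_*=0$, and Eq.\eqref{35} proves (i).

All estimates in the remainder of the proof are in the algebra $H^2(\mathcal{D}_0)$. The terms of Eqs.\eqref{23}-\eqref{27} other than the time derivatives and the damping terms $\cH\mathcal{P}$ add up to zero on the background. By \eqref{35}, their sum in each equation is $O(\varepsilon)$. Using $d\tau=dt/\sa$, we obtain
$$\partial_t(\sa^2\Pi)=O(\varepsilon\sa),\qquad \partial_t(\sa\Theta)=O(\varepsilon),\qquad \partial_t(\sa^2K_{ij})=\sa^2\mathrm{H}\Theta\delta_{ij}+O(\varepsilon\sa).$$
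As $\mathrm{H}$ lies between positive constants, it follows that $\Pi=O(\varepsilon/\sa)$ and that $\Theta$ and $K$ are $O\big(\varepsilon(1+t-t_0)/\sa\big)$. We insert these bounds into Eq.\eqref{26}, written as
$$\partial_t(\sa\Theta)=-K_{ij}K_{ij}-8\pi\delta\,\mathfrak{m}(\Pi,\Pi)+O(\varepsilon/\sa).$$
The right side is integrable in $t$, which gives $\Theta=O(\varepsilon/\sa)$ and then $K=O(\varepsilon/\sa)$. The expansion tensor of $g$ has the orthonormal components $\mathrm{H}\delta_{ij}+K_{ij}/\sa$, and (ii) follows.

The $\tau$-derivatives of $E$, $\Phi$ and $\Psi$ are bounded on a finite interval, so these fields converge in $H^2\subset C^0$, while $\Pi\to0$. Together with Eqs.\eqref{17} and \eqref{35}, this proves (iii).

Finally, (ii) makes $\partial_tg_t$ positive definite for small $\varepsilon_0$. Along a future-directed causal geodesic with affine parameter $\lambda$, we then have
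$$\frac{d^2t}{d\lambda^2}=-\frac12\partial_tg_t\Big(\frac{dx}{d\lambda},\frac{dx}{d\lambda}\Big)\leq0 .$$
For closed $\Sigma$ and bounded $\lambda$, the geodesic and its tangent thus remain in a compact set, so it can always be continued. This proves (iv) and completes the proof of Theorem \textbf{3}. \hfill$\square$

\section{Conclusions}

In this paper, we have studied anisotropic extensions of the FLRW universe through MGD in the model $\mathbb{R}+2\varpi\mathbb{T}$. The density-like constraint has been found incompatible with a regular anisotropic geometry without energy flux. We have therefore left the deformation free and let the energy conditions select it. Our main findings are listed below.
\begin{itemize}
\item An extension of an admissible seed is viable if and only if $\mathrm{Ric}(\gamma)\geq2\sk\gamma$, which in spherical symmetry means $\cJ'\leq0$ (Theorem \textbf{1}). The anisotropy can be arbitrarily close to the energy density.
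\item Every strictly viable extension is an exact solution for a sigma model with positive kinetic energy (Theorem \textbf{2}). This holds for flat, closed and open expansion histories and does not require spherical symmetry.
\item These solutions are nonlinearly future stable under perturbations of all fields without symmetry (Theorem \textbf{3}). For every $\varpi\geq-4\pi/3$, the seeds \eqref{21}-\eqref{22} give explicit viable and stable models. They cover the radiation, matter and vacuum eras in a single spacetime, with exactly pressureless matter when $\varpi<0$.
\item The vacuum era, which was rejected in \cite{15,16}, admits an infinite-dimensional family of viable and stable anisotropic solutions for every $\varpi>-2\pi$.
\end{itemize}

The target metric is determined by the chosen deformation, so different backgrounds generally belong to different sigma models. The stability theorem relies on a positive vacuum energy and makes no claim about radiation or matter eras of infinite duration. For open geometries, the allowed size of the perturbation depends on the comoving region considered. We have not treated degenerate $\mathcal{S}$ or the borderline value $c_0=0$, which contains exactly cold dust in $\mathbb{GR}$. For all admissible seeds, the three theorems remain valid in $\mathbb{GR}$, i.e., for $\varpi=0$.

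\end{document}
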